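\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\renewcommand{\div}{\operatorname{div}}
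\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp rates in the low-Mach-number limit of a compressible
two-phase flow with arbitrary volume fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two viscous isentropic fluids that share one velocity and one
pressure in a bounded domain of $\R^3$. Lebot proved that, for well-prepared
data, weak solutions converge to a non-homogeneous incompressible flow as the
Mach number $\eps$ tends to zero. That theorem gives no rate, and it requires
adiabatic exponents $\gamma_\pm\ge2$ and a smooth mixture in which both phases
are present everywhere.

We find the rate, for all $\gamma_\pm>1$ and all measurable volume fractions.
If the initial velocity of the limit flow lies in $H^s$ with $\frac12<s\le2$,
the error in the energy norm is $O(\eps^{s/2})$, up to the error in the data.
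The bound is uniform in time while the limit flow is regular, even on an
infinite interval. The exponent $s/2$ is optimal for every $s$ in this range.
\end{abstract}

\tableofcontents

\section{Introduction}

A mixture of two compressible fluids that moves much more slowly than sound is
commonly replaced by an incompressible fluid of variable density. This paper
determines the size of the resulting error, for the viscous isentropic model in
which the two phases have the same velocity and the same pressure.

The composition of a real mixture is seldom smooth. The phases may be separated
by an interface, one of them may be absent from part of the domain, or they may
be interleaved on many scales. We therefore allow the volume fraction to be any
measurable function with values in $[0,1]$.

\subsection{Main results}

Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $\mu>0$,
$\lambda+2\mu>0$ and $\gamma_\pm>1$. The unknowns are the volume fraction
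$\alpha^\eps\in[0,1]$ of the phase $+$, the pressure $P^\eps\ge0$ and the
velocity $u^\eps$. They satisfy
\begin{equation}\label{eq:C}
\left\{\begin{aligned}
&\dt R_\pm^\eps+\div(R_\pm^\eps u^\eps)=0,\\
&\dt(\rho^\eps u^\eps)+\div(\rho^\eps u^\eps\otimes u^\eps)
 +\eps^{-2}\nabla P^\eps=\mu\Delta u^\eps+(\mu+\lambda)\nabla\div u^\eps,\\
&R_+^\eps=\alpha^\eps\rho_+^\eps,\qquad R_-^\eps=(1-\alpha^\eps)\rho_-^\eps,
 \qquad \rho^\eps=R_+^\eps+R_-^\eps,\\
&(\rho_+^\eps)^{\gamma_+}=(\rho_-^\eps)^{\gamma_-}=P^\eps,
 \qquad u^\eps|_{\partial\Omega}=0 .
\end{aligned}\right.
\end{equation}
Fix a reference pressure $C_0>0$, and put $\rho_\pm=C_0^{1/\gamma_\pm}$ and
$\varrho(a)=a\rho_++(1-a)\rho_-$. The limit system is
\begin{equation}\label{eq:I}
\left\{\begin{aligned}
&\dt\alpha+u\cdot\nabla\alpha=0,\qquad \div u=0,\qquad u|_{\partial\Omega}=0,\\
&\rho\,(\dt u+u\cdot\nabla u)+\nabla\Pi=\mu\Delta u,\qquad \rho=\varrho(\alpha).
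\end{aligned}\right.
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and
$\|\cdot\|=\|\cdot\|_2$. For $\frac12<s\le2$, let $V^s$ be the space of
divergence-free fields in $H^s(\Omega)$ that vanish on $\partial\Omega$.
The error is measured with the following quantities.
\begin{itemize}
\item The relative internal energy is
$H^\eps=\alpha^\eps H_+^\eps+(1-\alpha^\eps)H_-^\eps$, where
\[
H_i^\eps=\frac{(\rho_i^\eps)^{\gamma_i}-\rho_i^{\gamma_i}
-\gamma_i\rho_i^{\gamma_i-1}(\rho_i^\eps-\rho_i)}{\gamma_i-1},\qquad i=+,-.
\]
\item The relative entropy is
\[
\EE^\eps(t)=\int_\Omega\Big(\frac12\big|\sqrt{\rho^\eps}\,u^\eps
-\sqrt{\varrho(\alpha^\eps)}\,u\big|^2+\frac{H^\eps}{\eps^2}\Big)\dd x .
\]
It makes sense for $u(t)\in L^2$. For bounded $u$, Lemma~\ref{lem:alg} shows
that it is equivalent to the usual functional
$\EE_1^\eps=\int_\Omega(\frac12\rho^\eps|u^\eps-u|^2+\eps^{-2}H^\eps)$.
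\item The norm of the dual of $W^{1,6/5}(\Omega)$ is denoted by $\|\cdot\|_*$.
We have $\|f\|_*\le C\|f\|$. For functions with values in $[0,1]$, convergence
in $\|\cdot\|_*$ is the same as weak-$*$ convergence.
\end{itemize}

Weak solutions of \eqref{eq:C} and strong solutions of \eqref{eq:I} are defined
in Section~\ref{sec:prelim}. For the data considered below, a strong solution
exists for some time and continues as long as $\|\nabla u\|$ stays bounded.

\begin{theorem}[Rate of convergence]\label{th:main}
Let $\gamma_\pm>1$ and $\frac12<s\le2$. Let $\alpha_0:\Omega\to[0,1]$ be
measurable, let $u_0\in V^s$, and let $(\alpha,u,\Pi)$ be a strong solution of
\eqref{eq:I} with these data on $[0,T)$, where $0<T\le\infty$. There is a
constant $C$ with the following property. Take any $\eps\in(0,1]$ and any weak
solution of \eqref{eq:C} on $(0,T)$, and define $\delta>0$ by
\[
\delta^2=\EE^\eps(0)+\big(\eps+\|\alpha_0^\eps-\alpha_0\|_*\big)^s .
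\]
Then
\begin{equation}\label{eq:main}
\esssup_{0<t<T}\EE^\eps(t)+\int_0^T\|\nabla(u^\eps-u)\|^2\dd t\le C\delta^2 .
\end{equation}
Moreover, for every Lipschitz function $\beta_0:\Omega\to[0,1]$ and a.e.\ $t$,
\begin{align}
\|(\alpha^\eps-\alpha)(t)\|_*&\le C(1+\sqrt t)\,\delta,\label{eq:aweak}\\
\|(\alpha^\eps-\alpha)(t)\|&\le C\Big(\|\alpha_0^\eps-\alpha_0\|
+\|\alpha_0-\beta_0\|+(1+\sqrt t)(1+\|\nabla\beta_0\|_\infty)\,\delta\Big).
\label{eq:astrong}
\end{align}
\end{theorem}

The term $\eps^s$ cannot be replaced by a higher power of $\eps$, even when the
two systems start from the same data.

\begin{theorem}[Optimality]\label{th:sharp}
In the setting of Theorem~\ref{th:main}, consider any family of weak solutions,
indexed by $\eps\in(0,1]$, with data
$(\alpha_0^\eps,P_0^\eps,u_0^\eps)=(\alpha_0,C_0,u_0)$. Put
$e_\eps=\esssup_{(0,T)}\EE^\eps$.
\begin{enumerate}
\item[(i)] If $\nabla\Pi\not\equiv0$, then
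$\liminf_{\eps\to0}\eps^{-2}e_\eps>0$.
\item[(ii)] Suppose that $\rho_+\ne\rho_-$, and let
\begin{equation}\label{eq:lam}
\alpha_0(x)=\frac12+\frac14\sum_{n\ge1}n^{-2}\cos(2^nx_1).
\end{equation}
For every $s\in(\frac12,2)$ there is $u_0\in V^s$ such that every such family
satisfies $\limsup_{\eps\to0}\eps^{-s'}e_\eps=\infty$ for all $s'>s$.
\end{enumerate}
\end{theorem}

The hypothesis of (i) holds, for instance, if $\alpha_0$ is constant and
$\div(u_0\cdot\nabla u_0)\not\equiv0$. Thus regularity beyond $s=2$ does not
improve the rate.

\begin{remark}
Theorem~1.3 of Lebot \cite{Lebot} assumes $\gamma_\pm\ge2$,
$\gamma_+\ne\gamma_-$, $u\in C([0,T];H^3)$, and a smooth $\alpha_0$ bounded away
from $0$ and $1$. In that setting we may take $s=2$ and $\beta_0=\alpha_0$, and
we obtain
\[
\esssup_{(0,T)}\big(\EE_1^\eps+\|\alpha^\eps-\alpha\|^2\big)
+\int_0^T\|\nabla(u^\eps-u)\|^2
\le C\big(\EE_1^\eps(0)+\|\alpha_0^\eps-\alpha_0\|^2+\eps^2\big).
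\]
The right-hand side tends to zero under the hypotheses of that theorem, see
\cite[Remark~1.4]{Lebot}. Since
$|\rho_\pm^\eps-\rho_\pm|^{\gamma_\pm}\le|P^\eps-C_0|$, the densities
$\rho_\pm^\eps$ and $R_\pm^\eps$ converge in $L^\infty(0,T;L^{\gamma_\pm})$.
All the conclusions of that theorem follow, and those stated there in
$L^q(0,T)$, $q<\infty$, become uniform in time.
\end{remark}

\begin{remark}
Convergence of the velocity requires only $\EE^\eps(0)\to0$ and weak-$*$
convergence of $\alpha_0^\eps$. This covers two immiscible phases that are mixed
more and more finely. If $\alpha_0^\eps\to\alpha_0$ in $L^2$, then
\eqref{eq:astrong} gives convergence of $\alpha^\eps$ in $L^2$, locally uniformly
in time. The choice $T=\infty$ is allowed, in particular, for small
$u_0\in V^1$ \cite{DM}.
\end{remark}

\begin{remark}
The condition $s>\frac12$ describes the whole subcritical range for
\eqref{eq:I}; the critical value $s=\frac12$ is not treated. We prove no
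convergence after a possible blow-up of the limit flow, nor for data with
acoustic energy of order one. The theorems apply to every weak solution, but
they do not assert that one exists.
\end{remark}

\subsection{Survey of previous results}

For a single fluid, the incompressible limit goes back to Klainerman and Majda
\cite{KM} for smooth solutions and to Lions and Masmoudi \cite{LM} for weak
ones. No-slip walls were treated in \cite{DGLM}. The relative entropy inequality
for weak solutions is developed in \cite{FJN}. Quantitative comparisons with an
incompressible flow of constant density can be found in \cite{Fischer,FLNNS}.

Global weak solutions of \eqref{eq:C} were constructed, under restrictions on
$\gamma_\pm$, by Novotn\'y and Pokorn\'y \cite{NP}; see also Wen \cite{Wen}.
Weak--strong uniqueness was proved by Li, Luk\'a\v cov\'a-Medvi\v dov\'a,
Pokorn\'y and Zatorska \cite{LLPZ}. They use the $L^2$ distance between volume
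fractions, and Section~\ref{sec:frac} adapts this idea.

The work closest to the present one is Lebot's \cite{Lebot}, which derives
\eqref{eq:I} from \eqref{eq:C}. There the limit pressure is handled by
compactness, so no rate results. The densities are compared through a
logarithmic entropy, which needs a smooth and strictly positive reference state.
Li, Luk\'a\v cov\'a-Medvi\v dov\'a and Zatorska \cite{LLZ} obtained rates for all
$\gamma_\pm>1$, for local strong solutions on the torus whose partial densities
are close to constants. Li and Li \cite{LL} treated ill-prepared perturbations
of constant partial densities on the torus, and noted that \cite{Lebot} leaves
the rate undetermined. In both papers the limit fluid is homogeneous. We know of
no earlier rate for \eqref{eq:C} with a non-constant limit density.

Several of our tools come from the theory of flows with discontinuous density.
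Well-posedness of \eqref{eq:I} for $H^1$ velocities is taken from Danchin and
Mucha \cite{DM}. Time-weighted estimates on material derivatives originate with
Hoff \cite{Hoff95}; see \cite{PZZ} for related estimates on \eqref{eq:I}.
Comparing rough densities in a negative Sobolev norm is an idea from uniqueness
proofs \cite{Hoff06,DW,CSV}.

\subsection{Strategy of the proof}

\textit{Step 1: Comparison with a shifted solution.}
The limit flow is too singular at $t=0$ to serve as a test function. We use it
at time $t+h$ instead, where $h=\eps+\|\alpha_0^\eps-\alpha_0\|_*$. This costs
$h^{s/2}$. Since $\rho$ is constant along trajectories, the material derivatives
of $u$ and $\Pi$ obey parabolic bounds for any $\alpha_0$.

\textit{Step 2: The relative entropy estimate.}
The quantity $R_+^\eps/\rho_++R_-^\eps/\rho_-$ solves the continuity equation and
is close to $1$ whatever the composition. As with the density of a single fluid,
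it converts the work of the limit pressure into a term with a factor $\eps$.
This proves the theorem for $s<2$, and loses a logarithm for $s=2$.

\textit{Step 3: The endpoint.}
The pressure error has small averages over time intervals much longer than
$\eps$. We show this with a test function built from the weak solution itself,
and a Lipschitz truncation makes it admissible for all $\gamma_\pm>1$. Summing
over dyadic intervals removes the logarithm.

\textit{Step 4: The lower bound.}
If the error were $O(\eps^\beta)$, the incompressible momentum would be weakly
$\beta$-H\"older continuous at $t=0$. For the mixture \eqref{eq:lam} and a
suitable $u_0\in V^s$, this fails for every $\beta>s/2$.

\medskip
Section~\ref{sec:prelim} fixes the setting. Sections~\ref{sec:rel} and
\ref{sec:end} prove \eqref{eq:main}, and Section~\ref{sec:frac} treats the volume
fractions. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:sharp}. The
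estimates on material derivatives are in Appendix~\ref{app}.

\section{Preliminaries and mathematical setting}\label{sec:prelim}

Constants $C,c>0$ may depend on $\Omega$, the physical parameters, $s$ and the
limit solution. They never depend on $\eps$ or on the weak solution. An integral
with no domain is taken over $\Omega$. We set
\[
\DD(v,z)=\int\big(\mu\nabla v:\nabla z+(\mu+\lambda)\div v\,\div z\big),
\qquad
\kappa(a)=\frac1{C_0}\Big(\frac a{\gamma_+}+\frac{1-a}{\gamma_-}\Big).
\]
The function $\kappa$ is the compressibility of the mixture. On $H^1_0(\Omega)$
we have $\DD(v,v)\ge\min(\mu,\lambda+2\mu)\|\nabla v\|^2$.

\subsection{Weak solutions of the compressible bi-fluid system}

Let $E^\eps(t)=\int(\frac12\rho^\eps|u^\eps|^2+\eps^{-2}H^\eps)$ be the energy.

\begin{definition}
Let $(\alpha_0^\eps,P_0^\eps,u_0^\eps)$ be data with $E^\eps(0)<\infty$. A weak
solution of \eqref{eq:C} consists of measurable functions
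$\alpha^\eps\in[0,1]$, $P^\eps\ge0$ and $u^\eps\in L^2(0,T;H^1_0)$ such that:
\begin{itemize}
\item $E^\eps(t)+\int_0^t\DD(u^\eps,u^\eps)\le E^\eps(0)$ for a.e.\ $t$;
\item the mass and momentum equations hold weakly with the given initial values,
where test functions for the mass equations need not vanish on $\partial\Omega$;
\item for $R=(R_+^\eps,R_-^\eps)$ and all $b\in C_c^1([0,\infty)^2)$, in the same
sense as for the mass equations,
\[
\dt b(R)+\div(b(R)u^\eps)=\big(b(R)-R\cdot\nabla b(R)\big)\div u^\eps .
\]
\end{itemize}
\end{definition}

The last condition is the usual renormalization property. By \cite{DL} it is
automatic when $R_\pm^\eps$ are square integrable in space and time, in
particular when $\gamma_\pm\ge2$. Hence the weak solutions of \cite{Lebot} are
included. All terms in the equations are integrable, so Lipschitz test functions
are allowed, vanishing on $\partial\Omega$ in the case of the momentum equation.

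\subsection{Control of the densities by the energy}

Define
\[
\theta=\frac{R_+^\eps}{\rho_+}+\frac{R_-^\eps}{\rho_-},\qquad
a=\frac{R_+^\eps}{\rho_+\theta}\in[0,1],\qquad
\RR=\Big\{|P^\eps-C_0|>\frac{C_0}2\Big\},
\]
with $a=\alpha^\eps$ where $\theta=0$. Fix a nonnegative
$\chi_0\in C_c^\infty(0,\infty)$ equal to the identity on $[\frac12,\frac32]$,
and introduce the bounded functions
\[
\chi=\chi_0(\theta),\qquad \omega=\chi_0(\theta)-\theta\chi_0'(\theta),\qquad
\hat\alpha=\chi a .
\]
Since $a$ is homogeneous of degree zero in $R$, renormalization gives
\begin{equation}\label{eq:ren}
\dt(\chi a^n)+\div(\chi a^nu^\eps)=\omega a^n\div u^\eps,\qquad n=0,1,2 .
\end{equation}
We use representatives of $\chi a^n$ that are weakly continuous in time. By
density, \eqref{eq:ren} may be tested with functions in
$H^1((0,t)\times\Omega)$. It also implies
\begin{equation}\label{eq:dtA}
\|\dt\hat\alpha\|_*\le C\|\nabla u^\eps\| .
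\end{equation}

\begin{lemma}\label{lem:alg}
On $\RR$ we have $1+P^\eps+\rho^\eps\le CH^\eps$. On its complement $\RR^c$ we
have $c\le\rho^\eps\le C$ and $|P^\eps-C_0|^2\le CH^\eps$. Everywhere,
\begin{gather}
|\chi-1|+|\omega|+|a-\alpha^\eps|+|\hat\alpha-\alpha^\eps|\le C\sqrt{H^\eps},
\label{eq:alg1}\\
|\one_{\RR^c}\rho^\eps-\varrho(\alpha^\eps)|
+\big|\sqrt{\rho^\eps}-\sqrt{\varrho(\alpha^\eps)}\big|\le C\sqrt{H^\eps},
\label{eq:alg2}\\
\big|\chi-1-\kappa(\hat\alpha)\one_{\RR^c}(P^\eps-C_0)\big|\le CH^\eps .
\label{eq:alg3}
\end{gather}
\end{lemma}

\begin{proof}
With $\pi=P^\eps/C_0$ we have
\[
H_i^\eps=\frac{C_0}{\gamma_i-1}\big(\pi-1-\gamma_i(\pi^{1/\gamma_i}-1)\big),
\qquad
\theta=\alpha^\eps\pi^{1/\gamma_+}+(1-\alpha^\eps)\pi^{1/\gamma_-}.
\]
Each $H_i^\eps$ is positive for $\pi\ne1$, quadratic near $\pi=1$ and linear at
infinity. So $H^\eps$ is comparable to $\min(|\pi-1|,|\pi-1|^2)$, uniformly in
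$\alpha^\eps$. As $\rho^\eps\le C(1+\pi)$, all the assertions on $\RR$ follow.
On $\RR^c$ we have $\theta\in[\frac12,\frac32]$, hence $\chi=\theta$ and
$\omega=0$. There the assertions are Taylor expansions at $\pi=1$.
\end{proof}

Suppose that $E^\eps(0)\le C$. Then $\|H^\eps\|_1\le C\eps^2$, the total mass is
bounded, and the time sections of $\RR$ have measure at most $C\eps^2$.
Splitting $\Omega$ along $\RR$, we get for $z\in H^1_0$
\begin{equation}\label{eq:split}
\|z\|\le C\|\sqrt{\rho^\eps}z\|+C\eps^{2/3}\|\nabla z\|,\qquad
\|P^\eps-C_0\|_1\le C\eps\sqrt{\EE^\eps}.
\end{equation}

\subsection{Non-homogeneous incompressible system}

The density $\rho$ lies between the positive constants $\rho_+$ and $\rho_-$.
We use the following result of Danchin and Mucha
\cite[Theorem~2.2 and Remark~2.1]{DM}.

\begin{theorem}\label{th:DM}
Let $\alpha_0:\Omega\to[0,1]$ be measurable and $u_0\in V^1$. On a time interval
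whose length is bounded below in terms of $\|\nabla u_0\|$, System~\eqref{eq:I}
has a unique solution with
\[
u\in L^\infty_tV^1,\qquad \dt u,\nabla^2u,\nabla\Pi\in L^2_tL^2_x,\qquad
\sqrt t\,(\nabla^2u,\nabla\Pi)\in L^\infty_tL^2_x\cap L^2_tL^6_x .
\]
It satisfies the energy equality.
\end{theorem}

\begin{definition}
A strong solution on $[0,T)$ is a solution of \eqref{eq:I} with
$(\alpha,u)\in C([0,T);L^2)$ and the following property. For each $t_0\in(0,T)$,
and also for $t_0=0$ if $u_0\in V^1$, we have $u\in L^\infty(t_0,T;V^1)$, and the
solution agrees with that of Theorem~\ref{th:DM} started at time $t_0$.
\end{definition}

If $T<\infty$, a strong solution extends to a strong solution on a longer
interval. We use this extension without comment. Put
\[
D=\dt+u\cdot\nabla,\qquad g=Du,\qquad \Pi_k=D^k\Pi .
\]
We normalize the pressure by $\int\kappa(\alpha)\Pi=0$. Since $D\alpha=0$,
\begin{equation}\label{eq:norm}
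\int\kappa(\alpha)\Pi_k=0,\qquad k=0,1,2 .
\end{equation}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:loc}
There are $c_0\in(0,1)$ and $C$, independent of the data, such that the
following holds. Let $u_0\in V^1$, $m=\|\nabla u_0\|$, $0<\ell\le1$ and
$\ell m^4\le c_0$. Put
\[
N=\ell m^6+\inf_{v\in V^2}\big(\|\nabla(u_0-v)\|^2+\ell\|v\|_{H^2}^2\big)\le2m^2 .
\]
Then the solution of Theorem~\ref{th:DM} exists on $[0,\ell]$ and satisfies
$\|\nabla u\|\le2m$ and
\begin{gather*}
\int_0^\ell\|\dt u\|^2+\ell^4\int_{\ell/2}^\ell\|\Pi_2\|^2\le CN,\\
\ell\|g\|^2+\ell^2\|\nabla g\|^2+\ell^3\|g\|_{H^2}^2+\ell^3\|\Pi_1\|_{H^1}^2
\le CN\quad\text{a.e.\ on }(\ell/2,\ell).
\end{gather*}
\end{lemma}

From now on $\nu=\min(s,1)$, so that $\nu>\frac12$.

\begin{proposition}\label{prop:reg}
For the data of Theorem~\ref{th:main}, a strong solution exists for some $T>0$.
Every strong solution on $[0,T)$ satisfies, for a.e.\ $t$,
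\begin{gather}
\|u(t)-u_0\|\le Ct^{s/2},\qquad \|\nabla u\|\le Ct^{(\nu-1)/2}e^{-ct},
\label{eq:r1}\\
\|g\|+t^{1/2}\|\nabla g\|+t\|g\|_{H^2}+t\|\Pi_1\|_{H^1}\le Ct^{s/2-1}e^{-ct}.
\label{eq:r2}
\end{gather}
If $s=2$, there is also $t_1\in(0,1]$ such that
\begin{equation}\label{eq:r3}
\int_\ell^{2\ell}\|\Pi_2\|^2\le C\ell^{-3}\qquad\text{for }0<2\ell\le t_1 .
\end{equation}
\end{proposition}

\begin{proof}
The space $V^s$ is the domain of the power $s/2$ of the Stokes operator
\cite{FM}. The fields $v$ below are spectral truncations of $u_0$ to the
eigenvalues at most $1/\ell$.

\textit{Small times, $s\ge1$.} There is $v\in V^2$ with
$\|\nabla(u_0-v)\|^2+\ell\|v\|_{H^2}^2\le C\ell^{s-1}$. Thus $N\le C\ell^{s-1}$,
and Lemma~\ref{lem:loc} gives all the bounds for small $t$.

\textit{Small times, $s<1$.} Take $v\in V^1$ with
$\|u_0-v\|^2+\ell\|\nabla v\|^2\le C\ell^s$, and put $z=u-v$. Then
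\[
\frac12\ddt\int\rho|z|^2+\mu\|\nabla z\|^2
=-\mu\int\nabla v:\nabla z-\int\rho(u\cdot\nabla v)\cdot z .
\]
The last integral is bounded by
$C\|\nabla v\|\,\|z\|^{1/2}(\|\nabla z\|+\|\nabla v\|)^{3/2}$. So the right-hand
side is at most
$\frac\mu2\|\nabla z\|^2+C\|\nabla v\|^2+C\|\nabla v\|^4\|z\|^2$. As
$\ell\|\nabla v\|^4\le C\ell^{2s-1}\le C$, Gronwall's lemma gives
\[
\sup_{[0,\ell]}\|u-u_0\|^2+\int_0^\ell\|\nabla u\|^2\le C\ell^s .
\]
Choose $t_0\in(0,\ell/4)$ with $\|\nabla u(t_0)\|^2\le C\ell^{s-1}$. For small
$\ell$ we have $\ell\|\nabla u(t_0)\|^4\le C\ell^{2s-1}\le c_0$.
Lemma~\ref{lem:loc}, started at $t_0$, then yields the bounds on
$(3\ell/4,\ell)$.

This argument also continues the solution past time $\ell$, and its constants
depend only on $\|u_0\|_{H^s}$. Hence the solutions issued from the spectral
truncations of $u_0$ exist on a common interval, with uniform bounds. By the
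Aubin--Lions lemma a subsequence converges to a strong solution.

\textit{Later times.} Away from $t=0$ the norm $\|\nabla u\|$ is bounded, so
Lemma~\ref{lem:loc} applies from any starting time with one fixed small $\ell$.
The energy equality and Poincar\'e's inequality give
$\int_t^T\|\nabla u\|^2\le Ce^{-2ct}$. Given $t$, we can therefore start at some
$t_0\in(t-\ell,t-3\ell/4)$ with $\|\nabla u(t_0)\|\le Ce^{-ct}$. This proves the
bounds on $(t-\ell/4,t)$.
\end{proof}

The Stokes estimate $\|u\|_{W^{2,p}}+\|\Pi\|_{W^{1,p}}\le C\|g\|_p$,
$1<p<\infty$ (see \cite{Galdi}), and the Sobolev embeddings now give
\begin{equation}\label{eq:r4}
\|u\|_\infty+\|\Pi\|_{H^1}
+t^{1/2}\big(\|\nabla u\|_\infty+\|\Pi\|_{W^{1,6}}\big)+t\|g\|_\infty
\le Ct^{s/2-1}e^{-ct}.
\end{equation}
We also have $\|\nabla u\|_\infty\le C\|\nabla u\|^{1/4}\|\nabla g\|^{3/4}
\le Ct^{\nu/2-5/4}$ near $t=0$, and $\|\dt\alpha\|_*\le\|u\|_6$. Hence
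\begin{equation}\label{eq:r5}
\int_0^T\|\nabla u\|_\infty\dd t\le C,\qquad
\|\alpha(t+h)-\alpha(t)\|_*\le Ch^{(1+\nu)/2}.
\end{equation}

\subsection{Three functional tools}

For $\tau>0$ and $z\in H^1_0$, put $[z]_\tau=\|\nabla z\|+\tau^{-1/2}\|z\|$. Then
$\|z\|_3\le C\tau^{1/4}[z]_\tau$. For $f,z\in H^1_0$ it follows that
\begin{equation}\label{eq:prod}
\Big|\int\sigma f\cdot z\Big|
\le C\|\sigma\|_*\big(\|\nabla f\|\,\|z\|_3+\|f\|_3\|\nabla z\|\big)
\le C\|\sigma\|_*\,\tau^{1/4}[f]_\tau[z]_\tau .
\end{equation}

Next, let $Z=\BB f$ solve $-\Delta Z+\nabla\varpi=0$,
$\div Z=f-|\Omega|^{-1}\int f$, $Z|_{\partial\Omega}=0$. Then
\begin{equation}\label{eq:B}
\|\nabla\BB f\|_4\le C\|f\|_4,\qquad \|\BB f\|\le C\|f\|_* .
\end{equation}
The first bound is the $W^{1,4}$ estimate for the Stokes system \cite{Galdi}.
For the second, solve $-\Delta z+\nabla p=Z$ with $z\in V^2$ and $\int p=0$.
Then $\|Z\|^2=-\int fp$ and $\|p\|_{H^1}\le C\|Z\|$.

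Finally, let $Q=(0,1)\times\Omega$, with variables $(r,x)$.

\begin{lemma}\label{lem:trunc}
Let $Z\in H^1_0(Q)$ satisfy
$\|\nabla_xZ\|_{L^4(Q)}+\|\partial_rZ\|_{L^2(Q)}\le1$, and let $L\ge1$. There is
a Lipschitz field $Z_L$, vanishing on $\partial Q$, such that
\[
\|Z_L\|_{W^{1,\infty}(Q)}\le CL^2,\qquad
\|\nabla_x(Z-Z_L)\|_{L^2(Q)}\le C/L .
\]
\end{lemma}

\begin{proof}
We use the Lipschitz truncation of Acerbi and Fusco, see \cite{DMS}. If
$W\in H^1_0(O)$ is extended by zero, there is a $CL$-Lipschitz function that
vanishes outside $O$ and equals $W$ a.e.\ on $\{\mathcal M|\nabla W|\le L\}$.
Here $\mathcal M$ is the maximal operator, and $C$ depends only on a lower bound
for $|B\setminus O|/|B|$ over balls $B$ centred on $\partial O$.

Apply this to $W(r,x)=Z(r/L,x)$ on $O=(0,L)\times\Omega$. The constant is
independent of $L$. Scaling back, we get $Z_L$ with $|\nabla_xZ_L|\le CL$ and
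$|\partial_rZ_L|\le CL^2$. By the maximal inequality in $L^4$ and in $L^2$, the
set $S=\{Z_L\ne Z\}$ satisfies
\[
|S|\le CL^{-4}\|\nabla_xZ\|_{L^4(Q)}^4
+CL^{-2}\|L^{-1}\partial_rZ\|_{L^2(Q)}^2\le CL^{-4}.
\]
Therefore $\|\nabla_x(Z-Z_L)\|_{L^2(Q)}\le|S|^{1/4}+CL|S|^{1/2}\le C/L$.
\end{proof}

\section{Inequalities for the relative entropy}\label{sec:rel}

We work under the hypotheses of Theorem~\ref{th:main} and put
\[
h=\eps+\|\alpha_0^\eps-\alpha_0\|_*,\qquad \tau=t+h .
\]
Let $h_0\in(0,\frac12)$ be a small constant. If $\EE^\eps(0)\ge1$ or $h\ge h_0$,
then $\delta\ge c$. In that case the theorem follows from the two energy
inequalities, the bound $E^\eps(0)\le2\EE^\eps(0)+C$ and
$\alpha,\alpha^\eps\in[0,1]$. So we assume
\[
\EE^\eps(0)\le1,\qquad h\le h_0 .
\]
Then $E^\eps(0)\le C$ and $\eps\le h\le h^{s/2}\le\delta$.

\subsection{The shifted solution}

A tilde denotes evaluation at time $\tau$. Thus $\tilde u(t)=u(t+h)$, and
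likewise for $\tilde\alpha$, $\tilde\rho$, $\tilde g$ and $\tilde\Pi_k$. By
\eqref{eq:r4}, $\tilde u$ is Lipschitz in space and time.

Let $\Lambda(\tau)=\tau^{\nu/2-3/4}e^{-c\tau/2}$, with $c$ as in \eqref{eq:r2}.
Since $\nu>\frac12$,
\begin{equation}\label{eq:Lam}
\Lambda^2+\tau^{-1/2}\Lambda\in L^1(0,\infty).
\end{equation}
By \eqref{eq:r2} we have
$\tau^{1/4}[\tilde g]_\tau\le C\tau^{s/2-5/4}e^{-c\tau}$. Also
$h^{(1+\nu)/2}\le h^{s/2}\tau^{(1+\nu-s)/2}$, because $s\le1+\nu$. Hence
\eqref{eq:prod} gives, for any $K\ge0$ and $z\in H^1_0$,
\begin{equation}\label{eq:key}
\|\sigma\|_*\le C\big(h^{(1+\nu)/2}+\sqrt\tau K\big)
\quad\Longrightarrow\quad
\Big|\int\sigma\tilde g\cdot z\Big|\le C\Lambda(\tau)(h^{s/2}+K)[z]_\tau .
\end{equation}

\begin{lemma}\label{lem:shift}
We have
$\sup_{[0,T)}\|u-\tilde u\|^2+\int_0^T\|\nabla(u-\tilde u)\|^2\le Ch^s$.
\end{lemma}

\begin{proof}
The difference $z=u-\tilde u$ satisfies $\|z(0)\|\le Ch^{s/2}$ by \eqref{eq:r1},
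and
\[
\frac12\ddt\int\rho|z|^2+\mu\|\nabla z\|^2
=-\int(\rho-\tilde\rho)\tilde g\cdot z-\int\rho(z\cdot\nabla\tilde u)\cdot z .
\]
By \eqref{eq:r5}, we may use \eqref{eq:key} with $K=0$. The right-hand side is
then at most
\[
\frac\mu2\|\nabla z\|^2
+C\big(\Lambda^2+\tau^{-1/2}\Lambda+\|\nabla\tilde u\|_\infty\big)
\big(h^s+\|z\|^2\big).
\]
Gronwall's lemma concludes the proof.
\end{proof}

Set $w=u^\eps-\tilde u$ and
\[
\FF=\int\Big(\frac12\rho^\eps|w|^2+\frac{H^\eps}{\eps^2}\Big),\qquad
X(t)^2=\esssup_{(0,t)}\FF+\int_0^t\|\nabla w\|^2 .
\]
The fields in the kinetic parts of $\FF$ and $\EE^\eps$ differ by
\[
\big(\sqrt{\varrho(\alpha^\eps)}-\sqrt{\rho^\eps}\big)\tilde u
+\sqrt{\varrho(\alpha^\eps)}\,(u-\tilde u).
\]
Since $\|\tilde u\|_\infty\le C/\eps$, estimate \eqref{eq:alg2} and
Lemma~\ref{lem:shift} show that $\FF\le C(\EE^\eps+h^s)$ and
$\EE^\eps\le C(\FF+h^s)$. In particular $\FF(0)\le C\delta^2$ and $X(T)\le C$.
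Moreover, \eqref{eq:main} will follow from
\begin{equation}\label{eq:goal}
X(T)\le C\delta .
\end{equation}

\subsection{Weak distance between the densities}

We write $\rho^\eps-\tilde\rho=\Sigma+\one_\RR\rho^\eps$, where
$\Sigma=\one_{\RR^c}\rho^\eps-\tilde\rho$.

\begin{lemma}\label{lem:transport}
For a.e.\ $t$,
\[
\|\hat\alpha-\tilde\alpha\|_*+\|\alpha^\eps-\tilde\alpha\|_*+\|\Sigma\|_*
\le C\big(h^{(1+\nu)/2}+\sqrt t\,X(t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:alg1}, \eqref{eq:alg2} and $\|H^\eps\|_1\le Ch^2$, it suffices to
estimate $\sigma=\hat\alpha-\tilde\alpha$. The same bounds and \eqref{eq:r5}
give $\|\sigma(0)\|_*\le Ch^{(1+\nu)/2}$. By \eqref{eq:ren},
\[
\dt\sigma+\div(\sigma\tilde u)=-\div(\hat\alpha w)+\omega a\div w .
\]
Given $f\in C^\infty(\overline\Omega)$, let $\phi$ solve
$\dt\phi+\tilde u\cdot\nabla\phi=0$ with $\phi(t)=f$. The flow preserves volume,
and its gradient is bounded by \eqref{eq:r5}. So
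$\|\phi\|_{W^{1,6/5}}\le C\|f\|_{W^{1,6/5}}$ on $[0,t]$. Testing with $\phi$, we
obtain
\[
\|\sigma(t)\|_*\le C\|\sigma(0)\|_*+C\int_0^t\big(\|w\|_6+\|\div w\|\big).
\]
The last integral is at most $C\sqrt t\,X(t)$.
\end{proof}

\subsection{The Gronwall argument}

All the terms can now be estimated except
\[
I(t)=\int_0^t\!\!\int(\chi-1)\tilde\Pi_1 .
\]

\begin{proposition}\label{prop:gron}
We have $X(T)^2\le C\delta^2+C\sup_{0<t<T}|I(t)|$.
\end{proposition}

\begin{proof}
As in \cite[Section~3.1]{Lebot}, test the momentum equation with $\tilde u$ and
the equation for $\rho^\eps$ with $|\tilde u|^2/2$. Combine the results with the
energy inequality, and use
$\mu\Delta\tilde u=\tilde\rho\tilde g+\nabla\tilde\Pi$. This gives, for a.e.\ $t$,
\begin{equation}\label{eq:REI}
\FF(t)+\int_0^t\DD(w,w)\le\FF(0)+\int_0^t\!\!\int
\Big(\nabla\tilde\Pi-(\rho^\eps-\tilde\rho)\tilde g
-\rho^\eps w\cdot\nabla\tilde u\Big)\cdot w .
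\end{equation}
At each time, the last term contributes at most
$2\|\nabla\tilde u\|_\infty X^2$.

\textit{The density term.} By \eqref{eq:split} and $\eps\le\tau$ we have
$[w]_\tau\le C(\|\nabla w\|+\tau^{-1/2}X)$. Lemma~\ref{lem:transport} and
\eqref{eq:key} then give
\[
\Big|\int\Sigma\tilde g\cdot w\Big|
\le C\Lambda(\tau)(\delta+X)\big(\|\nabla w\|+\tau^{-1/2}X\big).
\]
On $\RR$ we use $\rho^\eps\le CH^\eps$, the Cauchy--Schwarz inequality and
\eqref{eq:r4}:
\[
\int\one_\RR\rho^\eps|\tilde g||w|\le C\eps\|\tilde g\|_\infty\FF
\le C\tau^{s/2-1}e^{-c\tau}X^2 .
\]

\textit{The pressure term.} Test \eqref{eq:ren}, for $n=0$, with $\tilde\Pi$.
Since $\int\tilde u\cdot\nabla\tilde\Pi=0$, we get
\[
\int_0^t\!\!\int w\cdot\nabla\tilde\Pi
=\Big[\int(\chi-1)\tilde\Pi\Big]_0^t-I(t)
-\int_0^t\!\!\int\big((\chi-1)w\cdot\nabla\tilde\Pi+\omega\tilde\Pi\div w\big).
\]
By \eqref{eq:alg1}, $\|\chi-1\|+\|\omega\|\le C\eps\sqrt\FF$. So, by
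\eqref{eq:r4}, the bracket is at most
$C\eps h^{s/2-1}(X+\delta)\le C\delta(X+\delta)$. At each time, the last space
integral is at most
\[
C\eps X\big(\|\nabla\tilde\Pi\|_3+\|\tilde\Pi\|_\infty\big)\|\nabla w\|
\le C\tau^{(s-1)/2}e^{-c\tau}X\|\nabla w\|\le C\Lambda(\tau)X\|\nabla w\| .
\]

Insert these bounds in \eqref{eq:REI} and use Young's inequality. We find
\[
X(t)^2\le C\delta^2+C\sup|I|+C\int_0^tk\,(\delta^2+X^2),
\]
where
$k=\|\nabla\tilde u\|_\infty+\Lambda^2+\tau^{-1/2}\Lambda+\tau^{s/2-1}e^{-c\tau}$.
By \eqref{eq:r5} and \eqref{eq:Lam}, $\int_0^Tk\le C$ uniformly in $h$.
Gronwall's lemma gives the result.
\end{proof}

If $s<2$, estimate \eqref{eq:r2} yields
\[
|I(t)|\le C\eps X(T)\int_h^\infty\tau^{s/2-2}e^{-c\tau}\dd\tau
\le Ch^{s/2}X(T).
\]
This proves \eqref{eq:goal}, and hence \eqref{eq:main}, for $s<2$. For $s=2$ the
integral is of order $|\ln h|$, and we need a cancellation.

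\section{Oscillation of the pressure and the endpoint rate}\label{sec:end}

In this section $s=2$. Put $Y=X(T)+\delta$, so that $\eps\le h\le Y\le C$.

\begin{proposition}\label{prop:end}
For all $t<T$ we have $|I(t)|\le C\eps Y+C\eps|\ln\eps|\,Y^2$.
\end{proposition}

Together with Proposition~\ref{prop:gron}, this gives
$Y^2\le C\delta^2+C\eps|\ln\eps|Y^2$. If $h_0$ is small enough, then
\eqref{eq:goal} and \eqref{eq:main} follow.

To prove the proposition, write $\tilde\kappa=\kappa(\tilde\alpha)$ and
$\hat\kappa=\kappa(\hat\alpha)$, and set
\[
\Theta=\frac{\chi-1}\eps-\eps\tilde\kappa\tilde\Pi,\qquad
q=\one_{\RR^c}\frac{P^\eps-C_0}\eps-\eps\tilde\Pi .
\]
Lemma~\ref{lem:alg} and \eqref{eq:r4} show that, for a.e.\ $t$,
\begin{equation}\label{eq:Theta}
\|\Theta\|+\|q\|\le CY .
\end{equation}
By a \emph{block} we mean an interval $J=(\ell-h,2\ell-h)\subset(0,T)$ with
$h\le\ell\le t_1/2$. On a block, $\ell<\tau<2\ell$. So \eqref{eq:r2},
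\eqref{eq:r4} and Lemma~\ref{lem:transport} give
\begin{equation}\label{eq:block}
\begin{gathered}
\|\tilde u\|_\infty+\|\tilde\Pi\|_{H^1}
+\ell^{1/2}\big(\|\nabla\tilde u\|_\infty+\|\nabla\tilde g\|\big)
+\ell\|\tilde g\|_\infty\le C,\\
\|\hat\kappa-\tilde\kappa\|_*+\|\Sigma\|_*\le CY .
\end{gathered}
\end{equation}
We identify $J\times\Omega$ with $Q$ through $t=\ell-h+\ell r$. Integrals over
$Q$ are taken with respect to $\mathrm dr\dd x$. The small parameter is
$\vartheta=\eps/\ell\in[\eps,1]$.

\subsection{Averages of the pressure error}

\begin{lemma}\label{lem:avg}
On a block, for every $Z\in H^1_0(Q)$,
\[
\Big|\int_Qq\div Z\Big|
\le CY\vartheta^{1/3}\big(\|\nabla_xZ\|_{L^4(Q)}+\|\partial_rZ\|_{L^2(Q)}\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $Z$ is Lipschitz, with $|Z|+|\nabla_xZ|+\ell|\dt Z|\le1$.
Test the two momentum equations with $Z$ and the equation for $\rho^\eps$ with
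$\tilde u\cdot Z$, and subtract. This gives
\begin{align*}
\int_J\!\int\Big(\frac{P^\eps-C_0}{\eps^2}-\tilde\Pi\Big)\div Z
={}&-\int_J\!\int\rho^\eps w\cdot\big(\dt Z+(\tilde u+w)\cdot\nabla Z\big)
+\int_J\DD(w,Z)\\
&+\int_J\!\int\big((\Sigma+\one_\RR\rho^\eps)\tilde g
+\rho^\eps w\cdot\nabla\tilde u\big)\cdot Z .
\end{align*}
At a.e.\ time in $J$ we have $\|\rho^\eps w\|_1\le CY$,
$|\int\Sigma\tilde g\cdot Z|\le CY\ell^{-1/2}$ and
\[
\int\rho^\eps|w|^2+\eps^{-2}\int\one_\RR\big(\rho^\eps+|P^\eps-C_0|\big)\le CY^2 .
\]
Also $\int_J\|\nabla w\|\le\ell^{1/2}Y$. By \eqref{eq:block}, each term on the
right-hand side of the identity is therefore at most $CY$. The left-hand side
equals $\vartheta^{-1}\int_Qq\div Z$ up to an error $C\ell Y^2$. We conclude that
\[
\Big|\int_Qq\div Z\Big|\le CY\vartheta\,\|Z\|_{W^{1,\infty}(Q)}
\]
for all Lipschitz $Z$ vanishing on $\partial Q$.

For a general $Z$, normalized as in Lemma~\ref{lem:trunc}, apply this bound to
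$Z_L$ and apply \eqref{eq:Theta} to $Z-Z_L$. The result is
$CY(\vartheta L^2+L^{-1})$. It remains to take $L=\vartheta^{-1/3}$.
\end{proof}

The next test function is built from $\hat\kappa$ and not from $\tilde\kappa$,
because these two coefficients are close only in a weak norm.

\begin{lemma}\label{lem:block}
On a block,
$\big|\int_J\int\Theta\tilde\Pi_1\big|\le CY(\vartheta^{1/24}+Y)$.
\end{lemma}

\begin{proof}
The integral equals $\int_Q\Theta\psi_*$, where $\psi_*=\ell\tilde\Pi_1$. Since
$\partial_r\psi_*=\ell^2(\tilde\Pi_2-\tilde u\cdot\nabla\tilde\Pi_1)$, the bounds
\eqref{eq:r2} and \eqref{eq:r3} show that $\|\psi_*\|_{H^1(Q)}\le C$. In
particular $\psi_*$ is bounded in $L^\infty(0,1;L^2)$.

Let $0<\eta\le1$. Extend $\psi_*$ to $\R^4$, mollify it at scale $\eta$, and cut
it off within distance $\eta$ of $r=0$ and $r=1$. This produces
$\psi\in C^1_c((0,1)\times\overline\Omega)$ with
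\[
\|\psi-\psi_*\|_{L^2(Q)}\le C\eta^{1/2},\qquad \|\psi\|_{C^1}\le C\eta^{-3}.
\]

By \eqref{eq:alg3},
\[
\Theta=\hat\kappa q+\eps(\hat\kappa-\tilde\kappa)\tilde\Pi+O(H^\eps/\eps).
\]
Using \eqref{eq:Theta}, \eqref{eq:block} and $\|H^\eps\|_1\le\eps^2Y^2$, we
deduce that
\begin{equation}\label{eq:b1}
\Big|\int_Q\Theta\psi_*-\int_Qq\hat\kappa\psi\Big|
\le CY\big(\eta^{1/2}+\eps\eta^{-3}\big).
\end{equation}

Now let $Z=\BB(\hat\kappa\psi)$. By \eqref{eq:dtA} and the energy inequality,
\[
\int_0^1\|\partial_r\hat\kappa\|_*^2\dd r\le C\ell\int_J\|\nabla u^\eps\|^2\le C .
\]
Hence \eqref{eq:B} shows that $Z\in H^1_0(Q)$ and
$\|\nabla_xZ\|_{L^4(Q)}+\|\partial_rZ\|_{L^2(Q)}\le C\eta^{-3}$. The function
$\hat\kappa\psi$ differs from $\div Z$ by its mean over $\Omega$. By
\eqref{eq:norm},
\[
\int\hat\kappa\psi=\int\hat\kappa(\psi-\psi_*)+\int(\hat\kappa-\tilde\kappa)\psi_* ,
\]
so this mean is at most $C(\eta^{1/2}+Y)$ in $L^2(0,1)$. Lemma~\ref{lem:avg} and
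\eqref{eq:Theta} now give
\begin{equation}\label{eq:b2}
\Big|\int_Qq\hat\kappa\psi\Big|
\le CY\big(\vartheta^{1/3}\eta^{-3}+\eta^{1/2}+Y\big).
\end{equation}
Add \eqref{eq:b1} and \eqref{eq:b2}, and choose $\eta=\vartheta^{1/12}$.
\end{proof}

\subsection{Summation over the blocks}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Since $\tilde\kappa$ is transported by $\tilde u$,
\[
I(t)=\eps\int_0^t\!\!\int\Theta\tilde\Pi_1
+\frac{\eps^2}2\Big[\int\tilde\kappa\tilde\Pi^2\Big]_0^t .
\]
The last term is at most $C\eps^2\le C\eps Y$ in absolute value.

Consider the blocks with $\ell=2^nh$, $n\ge0$, and $2\ell\le\min(t+h,t_1)$. There
are at most $C|\ln\eps|$ of them, and on the $n$-th one $\vartheta\le2^{-n}$. By
Lemma~\ref{lem:block}, their total contribution to
$\int_0^t\int\Theta\tilde\Pi_1$ is at most $CY+C|\ln\eps|Y^2$.

On the rest of $(0,t)$ we have $\frac12\min(t+h,t_1)\le\tau\le t+h$. By
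\eqref{eq:r2}, the integral of $\|\tilde\Pi_1\|$ over this set is bounded. So, by
\eqref{eq:Theta}, this set contributes at most $CY$.
\end{proof}

\section{Convergence of the volume fractions}\label{sec:frac}

We return to a general $s$. Estimate \eqref{eq:aweak} follows from
Lemma~\ref{lem:transport}, \eqref{eq:r5} and \eqref{eq:goal}, because
$h^{(1+\nu)/2}\le h^{s/2}\le\delta$.

To prove \eqref{eq:astrong}, let $\beta$ solve $D\beta=0$ with $\beta(0)=\beta_0$.
The flow of $u$ preserves volume, so
$\|\alpha-\beta\|=\|\alpha_0-\beta_0\|$. By \eqref{eq:r5},
$\|\nabla\beta\|_\infty\le C\|\nabla\beta_0\|_\infty$. Test \eqref{eq:ren} for
$n=2,1,0$ with $1$, $-2\beta$ and $\beta^2$ respectively, and add. The function
$y(t)=\|\sqrt\chi(a-\beta)\|$ then satisfies, for a.e.\ $t$,
\[
y(t)^2=y(0)^2+\int_0^t\!\!\int\Big(\omega(a-\beta)^2\div(u^\eps-u)
-2\chi(a-\beta)(u^\eps-u)\cdot\nabla\beta\Big).
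\]
We have $\|\omega\|\le C\eps\le C\delta$, and
$\int_0^t\|u^\eps-u\|_{H^1}\le C\sqrt t\,\delta$ by \eqref{eq:main}. Therefore
\[
\esssup_{(0,t)}y\le Cy(0)+C(1+\sqrt t)(1+\|\nabla\beta_0\|_\infty)\,\delta .
\]
By \eqref{eq:alg1}, $y$ differs from $\|\alpha^\eps-\beta\|$ by at most $C\eps$.
This gives \eqref{eq:astrong} and completes the proof of
Theorem~\ref{th:main}.\qed

\section{Optimality of the exponents}\label{sec:sharp}

For the data of Theorem~\ref{th:sharp} we have $\delta=\eps^{s/2}$. The
definition of $\EE^\eps$ and \eqref{eq:alg2} imply
\begin{equation}\label{eq:mom}
\|\rho^\eps u^\eps-\varrho(\alpha^\eps)u\|_1
+\|\rho^\eps u^\eps\otimes u^\eps-\varrho(\alpha^\eps)u\otimes u\|_1
\le C\sqrt{\EE^\eps}.
\end{equation}

\subsection{The error is at least of the order of the Mach number}

Suppose that $e_\eps=o(\eps^2)$ along a sequence. By \eqref{eq:split},
$\eps^{-2}(P^\eps-C_0)\to0$ in $L^\infty(0,T;L^1)$. By \eqref{eq:main},
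\eqref{eq:aweak} and \eqref{eq:mom}, we can pass to the limit in the other terms
of the momentum equation. We obtain
$\dt(\rho u)+\div(\rho u\otimes u)=\mu\Delta u$ in the sense of distributions.
Hence $\nabla\Pi\equiv0$, which proves Theorem~\ref{th:sharp}(i).

\subsection{A mixture for which the rate is attained}

Let $\rho_+\ne\rho_-$, let $\alpha_0$ be given by \eqref{eq:lam}, and put
$\rho_0=\varrho(\alpha_0)$. Let $L^2_\sigma$ be the closure of $V^1$ in $L^2$. We
use the inner product $\langle v,z\rangle=\int\rho_0v\cdot z$. Fix
$\varphi\in C_c^\infty(\Omega;\R^3)$ with $\div\varphi\not\equiv0$, and let $y$
be its orthogonal projection onto $L^2_\sigma$ for this inner product.

\begin{lemma}\label{lem:rough}
The field $y$ belongs to no space $H^r(\Omega)$ with $r>0$.
\end{lemma}

\begin{proof}
We have $\varphi-y=\rho_0^{-1}\nabla\phi$, where $\phi\in H^1$ and
$\div(\rho_0^{-1}\nabla\phi)=\div\varphi$. The coefficient does not depend on
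$x_2$. By difference quotients, $\partial_2\phi\in H^1_{\mathrm{loc}}$ solves the
same equation with right-hand side $\partial_2\div\varphi\not\equiv0$. Thus
$\partial_2\phi\not\equiv0$, and $\partial_2\phi$ is locally H\"older continuous
by the De Giorgi--Nash theorem.

Take a ball $B\Subset\Omega$ on which $|\partial_2\phi|\ge c$. There
$\rho_0^{-1}=(\varphi_2-y_2)/\partial_2\phi$. If $y$ had positive Sobolev
regularity, we would get $\alpha_0\in H^r(B)$ for some small $r>0$. For
$\zeta\in C_c^\infty(B)$ with $\int\zeta=1$, the integral
$\int\zeta\alpha_0e^{-i2^nx_1}$ would then be $O(2^{-nr})$. But by \eqref{eq:lam}
it equals $\frac18n^{-2}+O(2^{-n})$.
\end{proof}

Let $\cA$ be the positive self-adjoint operator on $L^2_\sigma$ defined by
$\langle\cA v,z\rangle=\mu\int\nabla v:\nabla z$. Its domain is $V^2$, so the
domain of $\cA^{s/2}$ is $V^s$ by interpolation. Given $s\in(\frac12,2)$, we
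choose
\[
u_0=\cA^{-s/2}y\in V^s,\qquad v(t)=e^{-t\cA}u_0,\qquad
\beta_*=\frac{3\nu+s-1}4 .
\]
Note that $s/2<\beta_*\le\nu$. The next lemma shows that $v$ describes the limit
flow near $t=0$ to better than the order $t^{s/2}$.

\begin{lemma}\label{lem:lin}
For small $t$ we have $\|u(t)-v(t)\|\le Ct^{\beta_*}$.
\end{lemma}

\begin{proof}
The spectral theorem gives $[\dt v]_t\le Ct^{(s-3)/2}$ and
\[
\|\nabla v\|_3\le C\|\nabla v\|^{1/2}\|\cA v\|^{1/2}\le Ct^{(\nu+s-3)/4}.
\]
For $z=u-v$ we have
\[
\frac12\ddt\int\rho|z|^2+\mu\|\nabla z\|^2
=-\int(\rho-\rho_0)\dt v\cdot z-\int\rho(u\cdot\nabla v)\cdot z .
\]
By \eqref{eq:prod} and \eqref{eq:r5}, the first integral is at most
$Ct^{(2\nu+2s-3)/4}[z]_t\le Ct^{\beta_*-1/2}[z]_t$. By \eqref{eq:r1}, the second
is at most $C\|u\|_6\|\nabla v\|_3\|z\|\le Ct^{\beta_*-1}\|z\|$. Hence
\[
\ddt\int\rho|z|^2\le Ct^{2\beta_*-1}+Ct^{\beta_*-1}\|z\| .
\]
Since $z(0)=0$, integration gives the result.
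\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(ii)]
Suppose that $e_\eps\le C\eps^{2\beta}$ for all small $\eps$, with $\beta>s/2$.
We may assume $\beta\le\beta_*$. Let $\eps/2<t<\eps$.

Test the compressible momentum equation with $\varphi$ on $(0,t)$. The convective
term is $O(\eps)$. So is the viscous term, because
$\int_0^t\|u^\eps\|\le C\eps$ by \eqref{eq:split}. Again by \eqref{eq:split}, the
pressure term is at most $Ct\eps^{-1}\sqrt{e_\eps}\le C\eps^\beta$. With
\eqref{eq:mom} we get, for a.e.\ such $t$,
\[
\Big|\int\big(\varrho(\alpha^\eps(t))u(t)-\rho_0u_0\big)\cdot\varphi\Big|
\le C\eps^\beta .
\]
Next, \eqref{eq:dtA}, \eqref{eq:alg1}, \eqref{eq:main} and \eqref{eq:r1} give
\[
\|\alpha^\eps(t)-\alpha_0\|_*\le C\eps+C\int_0^t\|\nabla u^\eps\|
\le C\eps^{(1+\nu)/2}.
\]
As $\|\nabla u(t)\|\le C\eps^{(\nu-1)/2}$, replacing $\varrho(\alpha^\eps(t))$ by
$\rho_0$ costs at most $C\eps^\nu$. By Lemma~\ref{lem:lin} we may also replace
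$u$ by $v$. Since $\eps$ is arbitrary and $v$ is continuous,
\[
|\langle u_0-v(t),y\rangle|\le Ct^\beta\qquad\text{for all small }t .
\]

Let $\lambda_j$ be the eigenvalues of $\cA$, and let $y_j$ be the coefficients of
$y$ in an orthonormal eigenbasis. The last inequality reads
\[
\sum_j(1-e^{-t\lambda_j})\lambda_j^{-s/2}y_j^2\le Ct^\beta .
\]
All the terms are nonnegative. Taking $t=2^{-n}$, we find
\[
\sum_{2^n\le\lambda_j<2^{n+1}}y_j^2\le C2^{-n(\beta-s/2)} .
\]
So $y$ lies in the domain of $\cA^{r/2}$ for $0<r<\beta-s/2$, and that domain is
contained in $H^r(\Omega)$. This contradicts Lemma~\ref{lem:rough}.
\end{proof}

\appendix
\section{Estimates on material derivatives}\label{app}

We prove Lemma~\ref{lem:loc}. We may assume $m>0$.

\medskip
\textit{Reduction to smooth solutions.}
Approximate $\alpha_0$ a.e.\ by smooth functions with values in $[0,1]$, and
$u_0$ in $V^1$ by divergence-free fields $u_0^n\in C_c^\infty(\Omega)$. The
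steady field $u_0^n$, with the volume fraction that it transports, solves
\eqref{eq:I} with a smooth body force. Switch this force off smoothly, in a time
that tends to zero so fast that the force tends to zero in $L^2_tL^2_x$. All
compatibility conditions then hold at $t=0$. By the classical theory \cite{LS}
and parabolic regularity, the resulting solutions are smooth as long as they are
bounded in $V^1$.

The a priori bounds and the compactness argument of \cite[Section~3]{DM} show
that these solutions converge to the solution of Theorem~\ref{th:DM}. The force
adds $o(1)$ to the first estimate below and is absent from the others. All the
bounds pass to weak limits. So we compute with a smooth unforced solution.

\medskip
\textit{The first derivative.}
The Stokes estimate gives $\|u\cdot\nabla u\|^2\le C\|\nabla u\|^3\|g\|$. Testing
the momentum equation with $\dt u$, we get for any $v\in V^2$
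\[
\ddt\|\nabla(u-v)\|^2+c\big(\|\dt u\|^2+\|g\|^2\big)
\le C\|v\|_{H^2}^2+C\|\nabla u\|^6 .
\]
With $v=0$ and $c_0$ small, this shows that $\|\nabla u\|\le2m$ on $[0,\ell]$.
Now optimize in $v$, and note that $N\le2m^2\le2\ell^{-1/2}$. We obtain
\begin{equation}\label{eq:A1}
\int_0^\ell\big(\|\dt u\|^2+\|g\|^2\big)\le CN,\qquad
\int_0^\ell\|\nabla u\|_3^2\le Cm\int_0^\ell\|g\|\le C .
\end{equation}

\medskip
\textit{The differentiated system.}
Put $g_k=D^ku$, $G_k=\nabla g_k$ and $S_k=(\nabla^2g_k,\nabla\Pi_k)$. Since
$D\rho=0$ and $D\partial_i=\partial_iD-\partial_iu\cdot\nabla$,
\begin{equation}\label{eq:A2}
\rho g_{k+1}-\mu\Delta g_k+\nabla\Pi_k=F_k,\qquad \div g_k=f_k,\qquad
g_k|_{\partial\Omega}=0 .
\end{equation}
Here $F_0=0$ and $f_0=0$. If $*$ denotes bilinear expressions with constant
coefficients, then
\[
F_{k+1}=DF_k+G_0*S_k+G_k*S_0,\qquad f_{k+1}=Df_k+G_0*G_k .
\]
With $W=|G_1|+|G_0|^2$, these recursions give
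\begin{gather*}
|F_1|+|\nabla f_1|\le C|G_0||S_0|,\qquad
|F_2|+|\nabla f_2|\le C\big(|G_0||S_1|+W|S_0|\big),\\
|f_2|\le C|G_0|W,\qquad
|f_3|\le C\big(|G_0||G_2|+|G_1|^2+|G_0|^2W\big).
\end{gather*}

Test \eqref{eq:A2} with $g_{k+1}$. The pressure term is at most
$C\|S_k\|\,\|f_{k+1}\|_{6/5}$, because $f_{k+1}$ has zero mean. The commutator in
the viscous term is at most $C\|G_0\|_3\|G_k\|\,\|S_k\|$. The Stokes estimate
reads
\begin{equation}\label{eq:A3}
\|S_k\|\le C\big(\|g_{k+1}\|+\|F_k\|+\|\nabla f_k\|\big).
\end{equation}
Combining these facts, we get
\begin{equation}\label{eq:A4}
\ddt\|G_k\|^2+c\big(\|g_{k+1}\|^2+\|S_k\|^2\big)
\le C\|G_0\|_3^2\|G_k\|^2+CB_k^2,
\end{equation}
where $B_k=\|F_k\|+\|\nabla f_k\|+\|f_{k+1}\|_{6/5}$.

We shall multiply \eqref{eq:A4} by $\zeta(t)^2$, where $\zeta$ is a cut-off with
$|\zeta'|\le C/\ell$. Since $\|G_k\|^2\le C\|g_k\|\,\|S_k\|$, the additional term
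satisfies
\begin{equation}\label{eq:A5}
2\zeta|\zeta'|\,\|G_k\|^2\le\frac c2\zeta^2\|S_k\|^2+C\ell^{-2}\|g_k\|^2 .
\end{equation}

\medskip
\textit{The case $k=1$.}
We have $\|S_0\|_6\le C\|G_1\|$ and
$\|G_0\|_\infty\le Cm^{1/4}\|G_1\|^{3/4}$. Hence
\[
\|W\|\le\|G_1\|+2m\|G_0\|_\infty\le C\big(\|G_1\|+m^5\big).
\]
Put $B=\big\||G_0||S_0|\big\|+\big\||G_0|W\big\|_{6/5}$. Then
\[
B_1\le CB\le C\|G_0\|_3\big(\|G_1\|+m^5\big),\qquad m^{10}\le\ell^{-2}N .
\]
Take $\zeta=0$ on $[0,\ell/8]$ and $\zeta=1$ on $[\ell/4,\ell]$. Gronwall's
lemma, with \eqref{eq:A1}, \eqref{eq:A4} and \eqref{eq:A5}, yields
\begin{equation}\label{eq:A6}
\sup_{[\ell/4,\ell]}\|G_1\|^2
+\int_{\ell/4}^\ell\big(\|g_2\|^2+\|S_1\|^2+B^2\big)\le C\ell^{-2}N .
\end{equation}
Since $\big|\ddt\|g_k\|\big|\le\|g_{k+1}\|$, we also get $\|g\|^2\le CN/\ell$ on
$[\ell/4,\ell]$. Recall that $m\le\ell^{-1/4}$ and $N\le2\ell^{-1/2}$. It follows
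that, on $[\ell/4,\ell]$,
\[
\|G_0\|_\infty\le C/\ell,\qquad
\|S_0\|_3\le C\|g\|^{1/2}\|G_1\|^{1/2}\le C/\ell .
\]

\medskip
\textit{The case $k=2$.}
The last two bounds and $\|G_1\|_6\le C\|S_1\|$ give, on $[\ell/4,\ell]$,
\[
B_2\le C\ell^{-1}\big(\|S_1\|+B\big)+C\|G_0\|_3\|G_2\|
+C\|G_1\|^{3/2}\|S_1\|^{1/2}.
\]
By \eqref{eq:A6},
\[
\int_{\ell/4}^\ell\|G_1\|^3\|S_1\|\le C\ell^{-7/2}N^2\le C\ell^{-4}N .
\]
Take $\zeta=0$ on $[0,\ell/4]$ and $\zeta=1$ on $[\ell/2,\ell]$. Gronwall's lemma
now gives
\[
\int_{\ell/2}^\ell\big(\|g_3\|^2+\|S_2\|^2\big)\le C\ell^{-4}N .
\]
As before, it follows that $\|g_2\|^2\le C\ell^{-3}N$ on $[\ell/2,\ell]$. On this
interval \eqref{eq:A3} then gives
\[
\|S_1\|^2\le C\big(\|g_2\|^2+\|G_0\|_\infty^2\|g\|^2\big)\le C\ell^{-3}N .
\]
Finally, $\|g_k\|_{H^2}+\|\Pi_k\|_{H^1}\le C\|S_k\|$, by the boundary condition
and \eqref{eq:norm}. This proves Lemma~\ref{lem:loc}.\qed

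\end{document}
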